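\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\KL}{\mathsf{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CLA}{C_{\mathrm{LA}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On the Capacity of the Fading Paper Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ergodic fading paper channel $Y=H(X+S)+Z$, where the transmitter knows the Gaussian interference $S$ and only the receiver knows the fading matrix $H$. Bennatan and Burshtein proved that a Gaussian distribution is best among linear assignments, and left open whether such assignments achieve capacity. We remove the restriction to linear assignments, and give one condition under which the Gaussian optimum is the capacity and another under which it is not. For scalar fading whose power gain stays within a factor of $2$, it is the capacity at all signal and interference powers, and the factor $2$ cannot be increased. The same capacity result holds for arbitrary matrix fading within a factor of $(1+\sqrt5)/2$. If $H$ has full column rank with positive probability, the Gaussian optimum equals the capacity at all large powers if and only if the least singular value of $H$ is bounded away from zero. Under Rayleigh or Rician fading it never equals the capacity. The converse uses optimal transport along the heat flow.
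\end{abstract}

\section{Introduction}\label{sec:intro}

Costa~\cite{Costa} showed that additive interference costs nothing when the transmitter knows it in advance. His dirty-paper technique achieves the capacity region of the Gaussian multi-antenna broadcast channel~\cite{CS,WSS}. It must be tuned to the channel matrix, however, and under fading the transmitter often knows only the distribution of that matrix.

Bennatan and Burshtein~\cite{BB} isolated this difficulty in the \emph{fading paper} channel. Its capacity $C$ is given by the Gel'fand--Pinsker formula~\cite{GP}, a supremum over an auxiliary variable $U$. They restricted the supremum to \emph{linear assignments} $U=FS+X$, which defines a rate $\CLA\le C$. Their main theorem states that within this class one may take $X$ jointly Gaussian with $S$. They left open whether $\CLA=C$.

Later work compared linear assignments with the capacity of the interference-free channel. Zhang \emph{et al.}~\cite{ZKL} showed, for scalar fading, that the loss is asymptotically negligible at high and at low SNR. Vaze and Varanasi~\cite{VV1,VV2} gave algorithms for choosing $F$. They also proved that the loss tends to zero at high SNR when there are at least as many receive as transmit antennas. Hindy and Nosratinia~\cite{HN} studied constant-gap approximations and lattice strategies, and noted that the capacity remained unknown. Rini and Shamai~\cite{RS} approximated the capacity of a related channel in which only the interference fades. At finite SNR the interference-free bound generally exceeds $\CLA$, so comparison with it cannot decide whether $\CLA=C$.

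Gaussian optimality cannot be taken for granted under fading. Abbe and Zheng~\cite{AZ} used Hermite perturbations to show that Gaussian inputs can be suboptimal for the fading scalar broadcast channel.

In this paper we compare the Gaussian linear assignment with \emph{all} assignments. Theorem~\ref{thm:main} gives a sufficient condition and a necessary condition for $C=\CLA$. Writing $G=H^TH$, we deduce the following.
\begin{enumerate}
\item If $G$ is a fixed matrix times a random gain in $[1,2]$, then $C=\CLA$ at all signal and interference powers. The constant $2$ is best possible. For general matrix fading it suffices that $G_0\preceq G\preceq\frac{1+\sqrt5}{2}G_0$ for a fixed $G_0$ (Theorem~\ref{thm:window}).
\item Suppose $G$ is nonsingular with positive probability. If its least eigenvalue is bounded away from zero, then $C=\CLA$ at all large powers. Otherwise $C>\CLA$ at all large powers (Theorem~\ref{thm:high}).
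\item Under Rayleigh or Rician fading, $C>\CLA$ at every power (Theorem~\ref{thm:deep}).
\end{enumerate}
To our knowledge, these include the first exact capacity results for this channel at finite SNR with a random gain.

Our converse keeps the quadratic Lagrange multipliers of~\cite{BB}. The new step is an entropy inequality which shows that these multipliers also exclude nonlinear assignments. We derive it from the evolution variational inequality for the heat flow~\cite{AGS}. Transport distances have been used in converse proofs before, for instance by Polyanskiy and Wu~\cite{PW}.

Sec.~\ref{sec:background} sets up the model and recalls the results we use. Sec.~\ref{sec:capacity} contains the main theorem, and Sec.~\ref{sec:applications} applies it to classes of fading distributions and to the broadcast channel. Sec.~\ref{sec:conclusion} lists what remains open.

\section{Background}\label{sec:background}

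\subsection{Notation}
Logarithms are natural. Symmetric matrices are ordered by $\preceq$, the positive semidefinite order, and monotonicity of matrix functions refers to this order. We write $\ip{A}{B}=\tr AB^T$, which is nonnegative when $A,B\succeq0$. We also write $\|x\|_A^2=x^TAx$, $|x|$ for the Euclidean norm and $\|A\|$ for the operator norm. $\KL(X\|\mu)$ is the relative entropy of the law of $X$ with respect to $\mu$, and $\KL(X|U\,\|\,\mu)$ is its conditional version, averaged over $U$.

\subsection{System Model}
The channel is memoryless and is given by
\[
Y=HW+Z,\qquad W=X+S.
\]
The interference $S\sim\cN(0,\Sigma_S)$ takes values in $\RR^M$, with $\Sigma_S\succ0$, and is known noncausally to the transmitter. The $N\times M$ matrix $H$ is known to the receiver only. The noise is $Z\sim\cN(0,I)$, and $H$, $Z$ and $(X,S)$ are independent. The input satisfies $\E|X|^2\le P$, where $P>0$. We put $G=H^TH$ and assume that $\E G$ is finite and positive definite. Complex channels are included by separating real and imaginary parts.

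An \emph{assignment} is a pair $(U,X)$ jointly distributed with $S$, independent of $(H,Z)$, with $\E|X|^2\le P$. The alphabet of $U$ is arbitrary. The capacity is\footnote{The usual converse applies to continuous alphabets here, because the power constraint makes all of its terms finite. Achievability follows by quantization, as in~\cite[App.~D]{BB}. We do not require $X$ to be a function of $(U,S)$, since any independent randomization can be appended to $U$ without lowering the rate.}
\begin{equation}\label{eq:GP}
C=\sup r(U,X),\qquad r(U,X)=I(U;Y,H)-I(U;S).
\end{equation}
An assignment is \emph{linear} if $X$ has zero mean and $U=FS+X$ for a fixed matrix $F$. The supremum of $r$ over linear assignments is $\CLA$.

For $K\succeq0$ let
\[
f(K)=\tfrac12\E\log\det(I+HKH^T),\qquad
\Lambda_K=\E\big[H^T(I+HKH^T)^{-1}H\big].
\]
The function $f$ is concave and continuously differentiable, with gradient $\frac12\Lambda_K$. The matrix $\Lambda_K$ is positive definite and nonincreasing in $K$, and $\ip{\Lambda_K}{K}\le M$.

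\subsection{Two Properties of Gaussian Noise}
Let $\mathsf W_2$ denote the quadratic Wasserstein distance between the laws of two random vectors. In the following statements $\xi$ and $\zeta$ are $\RR^M$-valued with finite second moments, and $Z\sim\cN(0,I)$ is independent of them.

\begin{fact}[{\cite[Thm.~11.1.4 and Sec.~11.2]{AGS}}]\label{fact:EVI}
Let $h(\zeta)$ be finite and $\xi_t=\xi+\sqrt{2t}\,Z$. Then for $t>0$,
\[
\tfrac12\mathsf W_2^2(\xi_t,\zeta)-\tfrac12\mathsf W_2^2(\xi,\zeta)
\le\int_0^t[h(\xi_v)-h(\zeta)]\,dv\le t\,[h(\xi_t)-h(\zeta)].
\]
\end{fact}

The first inequality is the integrated evolution variational inequality. The second holds because $h(\xi_v)$ is nondecreasing in $v$.

\begin{fact}[\cite{PV,PP}]\label{fact:IMMSE}
The information $I(\xi;L\xi+Z)$ depends on the matrix $L$ only through $\Gamma=L^TL$. On $\Gamma\succ0$ it is continuously differentiable in $\Gamma$, with gradient $\frac12\E\Cov(\xi\,|\,L\xi+Z)$.
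\end{fact}

\section{The Fading-Paper Capacity}\label{sec:capacity}

\subsection{Gaussian Assignments}
The following parametrization needs no nonsingularity assumption on the input.

\begin{definition}\label{def:gauss}
A \emph{Gaussian assignment} is specified by an $M\times M$ matrix $A$ and a zero-mean Gaussian pair $(\hat S,\hat W)$ in $\RR^M\times\RR^M$ such that $\Sigma=\Sigma_S-\Cov(\hat S)\succ0$. With $\tilde S\sim\cN(0,\Sigma)$ independent of this pair, we set
\[
S=\hat S+\tilde S,\qquad W=\hat W+A\tilde S,\qquad X=W-S,
\]
and require $\E|X|^2\le P$. We write $V=A\Sigma A^T$ and $K=\Cov(\hat W)+V$.
\end{definition}

The auxiliary variable $(\hat S,\hat W)$ achieves the rate
\begin{equation}\label{eq:rho}
\rho=f(K)-f(V)-\tfrac12\log\frac{\det\Sigma_S}{\det\Sigma}.
\end{equation}
The associated linear assignment has $F=I-A$ and $U=W-AS=\hat W-A\hat S$.

\begin{definition}\label{def:stat}
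A Gaussian assignment is \emph{stationary} if $\E|X|^2=P$ and there is a $\lambda>0$ with the following two properties, where $\Omega=\lambda I+\Lambda_V-\Lambda_K$. First, $A=\lambda\Omega^{-1}$. Second, the quadratic form
\begin{align}
q(s,w)&=\|s\|^2_{\Sigma^{-1}}-\|w\|^2_{\Lambda_V}+\|w-As\|^2_\Omega\label{eq:q1}\\
&=\|s\|^2_{\Sigma^{-1}+\lambda A}-2\lambda s^Tw+\|w\|^2_{\lambda I-\Lambda_K}\label{eq:q2}
\end{align}
is nonnegative, and $q(\hat S,\hat W)=0$ almost surely (a.s.).
\end{definition}

\begin{lemma}\label{lem:stat}
$\CLA$ is the maximum of $\rho$ over Gaussian assignments. It is positive, and every maximizer is stationary.
\end{lemma}

The first assertion is essentially Theorem~1 of~\cite{BB}. Appendix~\ref{app:stat} proves the lemma without the regularity conditions used there.

Fix a stationary assignment. Since $\Omega\succeq\lambda I$, the matrix $A$ is symmetric with $0\prec A\preceq I$, and so $V\succ0$. Taking $s=0$, and then $s=w$, in~\eqref{eq:q2} gives
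\begin{equation}\label{eq:lam}
\Lambda_K\preceq\lambda I,\qquad \lambda(I-A)\preceq\Sigma^{-1}.
\end{equation}
The gradient of $q$ vanishes at $(\hat S,\hat W)$, which gives
\begin{equation}\label{eq:grad}
\hat S=\lambda\Sigma U,\qquad \lambda(\hat W-\hat S)=\Lambda_K\hat W.
\end{equation}
In particular $U$ determines $(\hat S,\hat W)$, so the linear assignment has rate exactly $\rho$.

We describe the fading through the matrices
\[
\Gamma_H=V^{1/2}GV^{1/2},\qquad R_H=\Gamma_H(I+\Gamma_H)^{-1},\qquad
B=\E R_H=V^{1/2}\Lambda_VV^{1/2},\qquad T=B^{-1}-I.
\]
Note that $0\prec B\prec I$. Introduce the coordinates
\begin{equation}\label{eq:coord}
s'=V^{-1/2}As,\qquad w'=V^{-1/2}w,\qquad\Omega'=V^{1/2}\Omega V^{1/2}.
\end{equation}
Then $q=|s'|^2-\|w'\|_B^2+\|w'-s'\|^2_{\Omega'}$. With $J=(I+\Omega'^{-1})^{-1}$, the minimum over $s'$ is $\|w'\|^2_{J-B}$, attained only at $s'=Jw'$. Stationarity therefore gives $J\succeq B$ and $\hat S'=J\hat W'=B\hat W'$. We record this as
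\begin{equation}\label{eq:norm}
\Omega'\succeq T^{-1},\qquad \hat S'=B\hat W'.
\end{equation}
Let $\cV$ be the subspace that supports $\hat W'$. It is nonzero whenever $\rho>0$.

\subsection{Optimality Among All Assignments}
We compare $R_H$ with the nonincreasing family
\begin{equation}\label{eq:Bu}
B_u=(I+uT)^{-2},\quad 0\le u\le1,\qquad\text{for which}\qquad
\int_0^uB_v\,dv=u(I+uT)^{-1}.
\end{equation}
This family runs from $I$ to $B^2$, and its average is $B$. Let $\cP=\{R:0\prec R\prec I\}$.

\begin{definition}\label{def:dom}
A function $\psi:\cP\to[0,\infty)$ is \emph{admissible} if it is continuously differentiable and $\nabla\psi$ is positive semidefinite and nondecreasing. The matrix $R_H$ is \emph{dominated} if $R_H\in\cP$ a.s.\ and
\[
\E\psi(R_H)\le\int_0^1\psi(B_u)\,du\qquad\text{for every admissible }\psi.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Consider a stationary assignment with rate $\rho$.
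\begin{enumerate}
\item[(i)] If $R_H$ is dominated, then $C=\CLA=\rho$.
\item[(ii)] If $\Pr[w^TR_Hw<w^TB^2w]>0$ for some $w\in\cV$, then $C>\rho$. In particular, if the assignment maximizes $\rho$, then $C>\CLA$.
\end{enumerate}
\end{theorem}

Domination can be checked with the following lemma, which is proved in Appendix~\ref{app:dom}. Its arguments are matrix versions of standard ones for the convex order~\cite{MS}.

\begin{lemma}\label{lem:dom}
Each of the following conditions implies that $R_H$ is dominated.
\begin{enumerate}
\item[(a)] $R_H$ is distributed as $R(v)$ with $v$ uniform on $[0,1]$, where $R(\cdot)$ is nonincreasing, takes values in a compact subset of $\cP$, and satisfies $\int_0^uR(v)\,dv\preceq u(I+uT)^{-1}$ for all $u\in[0,1]$.
\item[(b)] For some $p\in(0,1)$, we have $B(I+pT)^{-1}\preceq R_H\preceq(I+pT)^{-1}$ a.s.
\item[(c)] For some $u_1\in(0,1]$, we have $R_H\succeq B_{u_1}$ a.s.\ and
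\begin{equation}\label{eq:tail}
\E\big[\theta_u(R_H-B_{u_1})\big]\preceq u^2TB_u,\qquad 0<u<u_1.
\end{equation}
Here $\theta_u$ is the least $\theta\in[0,1]$ such that $R_H-\theta(R_H-B_{u_1})\preceq B_u$.
\end{enumerate}
\end{lemma}

\begin{remark}\label{rem:scalar}
For $M=1$, condition (c) with $u_1=1$ is equivalent to
\begin{equation}\label{eq:stoploss}
\E(R_H-t)^+\le\frac{B}{1-B}(1-\sqrt t)^2,\qquad B^2\le t<1.
\end{equation}
The case $t=B^2$ of~\eqref{eq:stoploss} says that $R_H\ge B^2$ a.s. By part (ii) of the theorem, this case is also necessary for a maximizer to achieve capacity.
\end{remark}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
We first outline the argument. For part (i), we condition on the auxiliary variable of an arbitrary competing assignment. The relative entropy of the output is then an admissible function of $R_H$, so we may replace the fading by the family $B_u$. For that family we have an inequality which is tight for Gaussian variables. For part (ii), we merge suitable pairs of values of the Gaussian auxiliary variable.

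Let $W$ be any random vector with finite second moments. For $R\in\cP$, choose $L$ with $L^TL=R(I-R)^{-1}$ and define
\[
\psi_W(R)=\KL\big(LW+Z\,\|\,\cN(0,I+LL^T)\big).
\]

\begin{lemma}\label{lem:psi}
$\psi_W$ does not depend on the choice of $L$, and it is admissible.
\end{lemma}

\begin{lemma}\label{lem:EVI}
Let $0\prec B\prec I$, and define $T$ and $B_u$ as above. For any jointly distributed $S$ and $W$ in $\RR^M$ with finite second moments,
\begin{equation}\label{eq:key}
\int_0^1\psi_W(B_u)\,du\le\KL\big(S\,\|\,\cN(0,I)\big)+\tfrac12\E\|W-S\|^2_{T^{-1}}.
\end{equation}
\end{lemma}

These lemmas are proved in Appendices~\ref{app:psi} and~\ref{app:EVI}.

\emph{Part (i).} Keep the constants $A,\Sigma,V,K,\lambda,\Omega$ of the stationary assignment, and let $(U,X)$ now be an arbitrary assignment. Since $I(U;Y,H)$ is finite, we may assume that $I(U;S)$ is finite. Put $\gamma_S=\cN(0,\Sigma)$ and $\gamma_H=\cN(0,I+HVH^T)$. Then
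\begin{equation}\label{eq:split}
r(U,X)=\big[\KL(Y|U,H\,\|\,\gamma_H)-\KL(S|U\,\|\,\gamma_S)\big]
-\KL(Y|H\,\|\,\gamma_H)+\KL(S\|\gamma_S).
\end{equation}

Condition on a value of $U$ and pass to the coordinates~\eqref{eq:coord}. The measure $\gamma_S$ becomes $\cN(0,I)$. Also $Y=LW'+Z$ with $L=HV^{1/2}$, so the relative entropy of $Y$ given $H$ is $\psi_{W'}(R_H)$. We apply, in order, Lemma~\ref{lem:psi} with domination, Lemma~\ref{lem:EVI}, and the bound $T^{-1}\preceq\Omega'$ from~\eqref{eq:norm}. Averaging over $U$ gives
\begin{equation}\label{eq:step1}
\KL(Y|U,H\,\|\,\gamma_H)-\KL(S|U\,\|\,\gamma_S)\le\tfrac12\E\|W-AS\|_\Omega^2.
\end{equation}

Next let $\tilde K=\E WW^T$. The Gaussian maximum-entropy bound and the concavity of $f$ give
\begin{align}
-\KL(Y|H\,\|\,\gamma_H)&\le f(\tilde K)-f(V)-\tfrac12\ip{\Lambda_V}{\tilde K-V}\notag\\
&\le f(K)-f(V)+\tfrac12\ip{\Lambda_K}{\tilde K-K}-\tfrac12\ip{\Lambda_V}{\tilde K-V}.\label{eq:step2}
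\end{align}
Since $\Omega A=\lambda I$, we have the identity
\[
\|w-As\|_\Omega^2-\|w\|^2_{\Lambda_V-\Lambda_K}=\lambda|w-s|^2-\lambda\|s\|^2_{I-A}.
\]
The law of $S$ is the same for all assignments. Thus~\eqref{eq:split}--\eqref{eq:step2} yield
\begin{equation}\label{eq:final}
r(U,X)\le c_0+\tfrac\lambda2\E|X|^2\le c_0+\tfrac\lambda2P,
\end{equation}
where $c_0$ does not depend on $(U,X)$.

We check that the stationary assignment gives equality throughout. For it, the left side of~\eqref{eq:step1} is $\frac12\E\|\hat W\|^2_{\Lambda_V}-\frac12\E\|\hat S\|^2_{\Sigma^{-1}}$. By~\eqref{eq:q1}, the gap in~\eqref{eq:step1} is therefore $\frac12\E q(\hat S,\hat W)=0$. Equality holds in~\eqref{eq:step2} because $W\sim\cN(0,K)$, and finally $\E|X|^2=P$. Hence $\rho=c_0+\lambda P/2$, and~\eqref{eq:final} gives $C\le\rho\le\CLA\le C$.

\emph{Part (ii).} We use the following lemma, proved in Appendix~\ref{app:fold}.

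\begin{lemma}\label{lem:fold}
Let $U$ be a zero-mean Gaussian vector independent of $H$. Suppose that the laws of $S$ given $U=u$, and of $Y$ given $U=u$ and $H$, are Gaussian. Suppose their means $m(u)$ and $m_H(u)$ are linear in $u$, and their covariances $\Xi$ and $\Xi_H$ are nonsingular and do not depend on $u$. Put
\[
a(u)=\|m(u)\|^2_{\Xi^{-1}},\qquad b_H(u)=\|m_H(u)\|^2_{\Xi_H^{-1}}.
\]
If $\Pr[b_H(u_0)<a(u_0)]>0$ for some $u_0$ in the support of $U$, then there is a function $U^*$ of $U$ such that
\[
I(U^*;Y,H)-I(U^*;S)>I(U;Y,H)-I(U;S).
\]
\end{lemma}

By~\eqref{eq:norm}, the variable $\hat W'$ determines $(\hat S,\hat W)$, so it is an auxiliary variable with rate $\rho$. Given $\hat W'=w$, we have $S'\sim\cN(Bw,I)$ and $Y\sim\cN(HV^{1/2}w,\,I+HVH^T)$. Thus $a(w)=w^TB^2w$ and $b_H(w)=w^TR_Hw$, and Lemma~\ref{lem:fold} applies. The input $X$ is unchanged, so the power constraint still holds.
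\end{IEEEproof}

\section{Consequences for Classes of Fading Distributions}\label{sec:applications}

The matrix $R_H$ depends on the stationary assignment. We now derive conditions that involve only the channel. The following estimates are proved in Appendix~\ref{app:high}.

\begin{lemma}\label{lem:bounds}
Every stationary assignment has $\lambda\le2M/P$. If $G\succeq g_0I$ a.s.\ for some $g_0>0$, then also $g_0V\preceq T^{-1}$ and $B\preceq(\lambda/g_0)I$.
\end{lemma}

\subsection{Bounded Fading}

\begin{theorem}\label{thm:window}
Let $G_0\succ0$ be a fixed matrix with least eigenvalue $g_0$.
\begin{enumerate}
\item[(i)] If $G=gG_0$ with a random scalar $g\in[1,2]$, then $C=\CLA$ for all $P$ and $\Sigma_S$.
\item[(ii)] Let $G_0\preceq G\preceq\kappa G_0$ a.s. If $\kappa\le(1+\sqrt5)/2$, then $C=\CLA$ for all $P$ and $\Sigma_S$. For any $\kappa$, we have $C=\CLA$ for all $\Sigma_S$ as soon as $P\ge2M\kappa(\kappa-1)/g_0$.
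\item[(iii)] For every $\kappa>2$ there is a channel with $M=N=1$, whose gain $G$ takes two values of ratio $\kappa$, such that $C>\CLA$.
\end{enumerate}
\end{theorem}

Part (i) covers every real or complex single-antenna channel whose power gain stays within a factor of $2$, that is, within $3$~dB.

\begin{IEEEproof}
Take a maximizer from Lemma~\ref{lem:stat}, and let $\Gamma_0=V^{1/2}G_0V^{1/2}$.

(i) We verify Lemma~\ref{lem:dom}(a). Let $R(v)$ be the value of $R_H$ when $g$ equals its upper $v$-quantile. All the matrices involved are functions of $\Gamma_0$, so we may treat each eigenvalue $\gamma$ of $\Gamma_0$ separately. The corresponding scalar $R(v)$ lies between $r_-=\gamma/(1+\gamma)$ and $r_+=2\gamma/(1+2\gamma)$. Since $4\gamma(1+\gamma)\le(1+2\gamma)^2$, we have $r_-\ge r_+^2\ge Br_+$.

If $r_+\le(1+uT)^{-1}$, then $\int_0^uR(v)\,dv\le ur_+\le u/(1+uT)$. Otherwise,
\[
\int_0^uR(v)\,dv\le B-(1-u)r_-\le B-\frac{(1-u)B}{1+uT}=\frac{u}{1+uT}.
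\]

(ii) We may assume $\kappa>1$. Both $\Gamma_H^{-1}$ and $T$ lie between $\Gamma_0^{-1}/\kappa$ and $\Gamma_0^{-1}$. For $T$, this follows by averaging $R_H=(I+\Gamma_H^{-1})^{-1}$ and inverting. Hence $T/\kappa\preceq\Gamma_H^{-1}\preceq\kappa T$. After inversion, the condition of Lemma~\ref{lem:dom}(b) reads
\[
pT\preceq\Gamma_H^{-1}\preceq(1+p)T+pT^2.
\]
With $p=1/\kappa$, it holds if $T\succeq(\kappa^2-\kappa-1)I$, or equivalently if $\kappa(\kappa-1)B\preceq I$. This is automatic when $\kappa\le(1+\sqrt5)/2$. By Lemma~\ref{lem:bounds} it also holds when $P\ge2M\kappa(\kappa-1)/g_0$.

(iii) Let $G\in\{1/\kappa,1\}$, and give $1/\kappa$ a positive probability so small that $\mu=\E[1/G]<\kappa/2$. Write $Q=\Sigma_S$, and suppose that $C=\CLA$. Theorem~\ref{thm:main}(ii) gives $R_H\ge B^2$ a.s., so $\kappa/V\le2T+T^2$. Jensen's inequality gives $T\le\mu/V$. Therefore
\[
V\le V_0=\frac{\mu^2}{\kappa-2\mu}.
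\]
On the other hand, since $G\le1$,
\[
0<\rho\le\tfrac12\log\frac{(1+K)\Sigma}{(1+V)Q}.
\]
We have $\sqrt\Sigma-\sqrt V=(1-A)\sqrt\Sigma\le\sqrt P$ and $\sqrt K\le\sqrt Q+\sqrt P$. It follows that
\[
\frac{(\sqrt V+\sqrt P)^2}{1+V}>\frac{Q}{1+(\sqrt Q+\sqrt P)^2}.
\]
As $P\to0$ and $Q\to\infty$, the right side tends to $1$, while the left side is at most $V_0/(1+V_0)+o(1)$. This is a contradiction for small $P$ and large $Q$.
\end{IEEEproof}

With one transmit antenna, the capacity has an explicit parametric form.

\begin{corollary}\label{cor:scalar}
Let $M=1$. For $0<V<K$ define $B=V\Lambda_V$, $A=B+(1-B)\Lambda_K/\Lambda_V$, and
\[
P=\frac{(1-A)^2V+(A-B)^2(K-V)}{A^2},\qquad
\Sigma_S=\frac{V+B^2(K-V)}{A^2}.
\]
Every pair of positive numbers $(P,\Sigma_S)$ arises in this way. If $R_H=VG/(1+VG)$ is dominated, for example if~\eqref{eq:stoploss} holds or $G$ stays within a factor of $2$, then
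\begin{equation}\label{eq:formula}
C=\frac12\E\log\frac{1+KG}{1+VG}-\frac12\log\Big(1+\frac{B^2(K-V)}{V}\Big).
\end{equation}
\end{corollary}

\begin{IEEEproof}
For $M=1$ and $\hat W\ne0$, the conditions on $q$ in Definition~\ref{def:stat} are equivalent to $\Omega'=T^{-1}$ and $\hat S'=B\hat W'$. These say that $\Omega=\Lambda_V/(1-B)$ and $A\hat S=B\hat W$. Substituting $A=\lambda/\Omega$, $\Sigma=V/A^2$ and $\E\hat W^2=K-V$ gives the stated values of $A$, $P$ and $\Sigma_S$, and turns~\eqref{eq:rho} into~\eqref{eq:formula}. Conversely, these values define a stationary assignment. Now apply Lemma~\ref{lem:stat} and Theorem~\ref{thm:main}(i).
\end{IEEEproof}

For a numerical example, let $G$ equal $1$ or $2$ with equal probability, and take $V=1$ and $K=9$. Then $P\approx0.373$, $\Sigma_S\approx8.63$, and
\[
C=\tfrac14\log\tfrac{95}{3}-\tfrac12\log\tfrac{67}{18}\approx0.207\ \text{nats}.
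\]
The interference-free capacity at this power is about $0.219$ nats. The interference thus causes a strict loss, which no coding scheme can avoid.

\subsection{High SNR}
We now allow unbounded fading and assume no moments beyond $\E G$.

\begin{theorem}\label{thm:high}
Assume that $\Pr[G\succ0]>0$, and let $g_0=\essinf\lambda_{\min}(G)$. For each $\Sigma_S$ there is a finite $P_0$ such that, for every $P\ge P_0$,
\[
C=\CLA\quad\text{if }g_0>0,\qquad\qquad C>\CLA\quad\text{if }g_0=0.
\]
When $g_0>0$, the threshold $P_0$ can be chosen to depend on $\Sigma_S$ only through its condition number.
\end{theorem}

The proof is given in Appendix~\ref{app:high}. For $g_0>0$, the theorem replaces the vanishing gap of~\cite{ZKL,VV1} with an equality at finite power, whatever the strength of the interference.

\subsection{Deep Fades and the Broadcast Channel}

\begin{theorem}\label{thm:deep}
Suppose that $\essinf|Hv|=0$ for every $v\in\RR^M$. Then $C>\CLA$ for all $P$ and $\Sigma_S$.
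\end{theorem}

\begin{IEEEproof}
Take a maximizer and a nonzero $w\in\cV$. Then $w^TB^2w>0$, while $w^TR_Hw\le|HV^{1/2}w|^2$ has essential infimum zero. Apply Theorem~\ref{thm:main}(ii).
\end{IEEEproof}

The hypothesis holds whenever the zero matrix lies in the support of $H$. This includes Rayleigh and Rician fading with any numbers of antennas.

The same improvement applies to the broadcast scheme of~\cite[Sec.~IV]{BB}. That scheme transmits a sum $X_1+\dots+X_L$ of jointly Gaussian signals. User $l$ has fading matrix $H_l$ and output $Y_l$, and is precoded against $S_l=\sum_{i<l}X_i$ with $U_l=F_lS_l+X_l$. Its rate is $I(U_l;Y_l,H_l)-I(U_l;S_l)$.

\begin{corollary}\label{cor:BC}
Suppose that $0<I(U_l;S_l)<\infty$ and that the zero matrix lies in the support of $H_l$. Then the rate of user $l$ can be strictly increased without changing the other rates or the transmitted power.
\end{corollary}

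\begin{IEEEproof}
Restrict $S_l$ to its support. Its conditional covariance given $U_l$ is then nonsingular, and $a(u_0)>0$ for some $u_0$. The conditional covariance of $Y_l$ is at least $I$, so $b_{H_l}(u_0)$ is at most a constant times $\|H_l\|^2$. Lemma~\ref{lem:fold} therefore applies. Replacing $U_l$ by $U_l^*$ leaves the joint law of $X_1,\dots,X_L$ unchanged, and hence also the other rates.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Suggestions for Further Research}
\begin{enumerate}
\item \textbf{The threshold at finite SNR.} The two parts of Theorem~\ref{thm:main} do not cover every fading distribution. We also do not know whether the constant $(1+\sqrt5)/2$ in Theorem~\ref{thm:window}(ii) can be raised to $2$.
\item \textbf{Singular and deep fades.} Our converse requires $G\succ0$ a.s., and so does not apply when $N<M$. Under Rayleigh fading we have shown that $C>\CLA$, but we have not determined $C$.
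\end{enumerate}

\subsection{Concluding Remarks}
The Gaussian optimality theorem of~\cite{BB} extends from linear assignments to all assignments when the fading is dominated. This gives the exact capacity for moderate fading at every SNR, and for all fading bounded away from singularity at high SNR. Deep fades prevent the extension, since the transmitter then gains by merging values of the auxiliary variable.

\appendices

\section{Proof of Lemma~\ref{lem:stat}}\label{app:stat}

\subsection{Reduction to Gaussian Assignments}
Take a Gaussian assignment, and let $\hat U=(\hat S,\hat W)$ and $U=\hat W-A\hat S$. Since $W=U+AS$, the variables $\hat U$, $S$, $(Y,H)$ form a Markov chain given $U$. Hence $I(\hat U;Y,H|U)\le I(\hat U;S|U)$, and so $\rho\le r(U,X)\le\CLA$.

Conversely, take any linear assignment $U=W-AS$ with $I(U;S)<\infty$. Let $\hat S$ be the linear least-squares estimate of $S$ from $U$. Put $\tilde S=S-\hat S$, $\Sigma=\Cov(\tilde S)$ and $\hat W=U+A\hat S$. The matrix $\Sigma$ is nonsingular, since otherwise $U$ would determine a nonzero linear function of $S$. The Gaussian assignment with these covariances has the same power. By data processing,
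\[
\KL\big(\tilde S|U\,\|\,\cN(0,\Sigma)\big)\ge
\KL\big(HA\tilde S+Z\,|\,U,H\,\|\,\cN(0,I+HVH^T)\big).
\]
Written in entropies, this is
\[
\tfrac12\log\det(2\pi e\Sigma)-h(S|U)\ge f(V)+h(Z)-h(Y|U,H).
\]
Together with $h(Y|H)\le f(K)+h(Z)$, it gives $r(U,X)\le\rho$. Thus $\CLA=\sup\rho$.

\subsection{Existence and Stationarity of a Maximizer}
The choice $\hat S=0$, $A=I$, $\hat W\sim\cN(0,\frac PMI)$ has $\rho>0$. The power constraint bounds $K$. On the set where $\rho\ge0$, it follows that $\det\Sigma$ is bounded away from zero. As $\Sigma\preceq\Sigma_S$, the inverse $\Sigma^{-1}$ is bounded there, and so is $A$. This set is therefore compact, and the maximum is attained.

Let $\hat K\succeq0$ be the covariance of $(\hat S,\hat W)$. The power is
\[
\Pi=\E|\hat W-\hat S|^2+\tr\big[(A-I)\Sigma(A-I)^T\big].
\]
At a maximizer, the Fritz John conditions provide $\lambda_0,\lambda\ge0$, not both zero, with $\lambda(\Pi-P)=0$ and the following properties. The gradient of $\lambda_0\rho-\frac\lambda2\Pi$ in $A$ vanishes. Its gradient in $\hat K$ is negative semidefinite and orthogonal to $\hat K$. If $\lambda_0=0$, these conditions force $A=I$ and $\hat W=\hat S$, so that $\Pi=0\ne P$, a contradiction. We may thus take $\lambda_0=1$.

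The condition in $A$ is $(\Lambda_K-\Lambda_V)A\Sigma=\lambda(A-I)\Sigma$, that is, $\Omega A=\lambda I$. Now move $\hat K$ in the direction $zz^T$, where $z=(s,w)$. This moves $\Sigma$ in the direction $-ss^T$. The derivative of $\lambda\Pi-2\rho$ is
\[
\|s\|^2_{\Sigma^{-1}}-\|w\|^2_{\Lambda_K}-\|As\|^2_{\Lambda_V-\Lambda_K}
+\lambda|w-s|^2-\lambda|As-s|^2.
\]
Using $(\Lambda_V-\Lambda_K)A=\lambda(I-A)$, this reduces to~\eqref{eq:q2}. Hence $q\ge0$ and $\E q(\hat S,\hat W)=0$. Taking $s=0$ gives $\lambda I\succeq\Lambda_K\succ0$, so $\lambda>0$ and $\Pi=P$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:dom}}\label{app:dom}
Let $\psi$ be admissible.

\subsection{Condition (a)}
Put $R_t(u)=(1-t)R(u)+tB_u$ and $\Phi(u)=\int_0^u(B_v-R(v))\,dv$. Then $\Phi\succeq0$ and $\Phi(0)=\Phi(1)=0$. For $t<1$, the matrices $R_t(u)$ lie in a compact subset of $\cP$, and $\nabla\psi(R_t(u))$ is nonincreasing in $u$. Integration by parts in $u$ gives
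\[
\frac{d}{dt}\int_0^1\psi(R_t(u))\,du
=\int_0^1\ip{\nabla\psi(R_t(u))}{d\Phi(u)}
=\int_0^1\ip{\Phi(u)}{-d\,\nabla\psi(R_t(u))}\ge0.
\]
It remains to let $t\to1$. For $u$ below some $u_0>0$ we have $R(u)\preceq B_u$, and hence $\psi(R_t(u))\le\psi(B_u)$. On $[u_0,1]$, $\psi(R_t(u))$ converges uniformly to $\psi(B_u)$. Therefore $\int_0^1\psi(R(u))\,du\le\int_0^1\psi(B_u)\,du$.

\subsection{Condition (b)}
Let $R_+=(I+pT)^{-1}$ and $R_-=BR_+$. Then $pR_++(1-p)R_-=B$. Define
\[
\Psi=\int_0^1\nabla\psi\big(R_-+t(R_+-R_-)\big)\,dt.
\]
Integrate $\nabla\psi$ along the segment from $R_-$ to $R_H$. Since $R_-\preceq R_H\preceq R_+$ and $\nabla\psi$ is nondecreasing,
\[
\psi(R_H)\le\psi(R_-)+\ip{\Psi}{R_H-R_-}.
\]
Taking expectations,
\[
\E\psi(R_H)\le\psi(R_-)+p\ip{\Psi}{R_+-R_-}=p\,\psi(R_+)+(1-p)\psi(R_-).
\]
Let $R(v)$ equal $R_+$ on $[0,p)$ and $R_-$ on $[p,1]$. Its integral over $[0,u]$ interpolates the concave function $u(I+uT)^{-1}$ linearly between the points $0$, $p$ and $1$. The argument for condition (a) therefore applies to $R(\cdot)$, and completes the proof.

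\subsection{Condition (c)}
Write $R_*=B_{u_1}$, $\Delta=R_H-R_*$ and $g(u)=\nabla\psi(B_u)$. The function $g$ is continuous and nonincreasing. So $\nu=-dg$ is a measure on $(0,u_1)$ with positive semidefinite values.

For $t\in[0,1]$, let $u(t)$ be the largest $u\le u_1$ such that $R_*+t\Delta\preceq B_u$. It is positive, because $R_H\prec I$. Then
\[
\nabla\psi(R_*+t\Delta)\preceq g(u(t))=g(u_1)+\nu\big((u(t),u_1)\big).
\]
For $u<u_1$, we have $u>u(t)$ exactly when $t>1-\theta_u$. Pairing with $\Delta$ and integrating over $t$ gives
\begin{equation}\label{eq:upper}
\psi(R_H)\le\psi(R_*)+\ip{g(u_1)}{\Delta}+\int_0^{u_1}\ip{\theta_u\Delta}{\nu(du)}.
\end{equation}

For $v<u_1$, integration along the family $B_u$ gives
\[
\psi(B_v)=\psi(R_*)+\ip{g(u_1)}{B_v-R_*}+\int_v^{u_1}\ip{B_v-B_u}{\nu(du)}.
\]
For $v\ge u_1$, monotonicity of $\nabla\psi$ gives $\psi(B_v)\ge\psi(R_*)+\ip{g(u_1)}{B_v-R_*}$. By~\eqref{eq:Bu}, $\int_0^u(B_v-B_u)\,dv=u^2TB_u$. Integrating over $v$, we obtain
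\begin{equation}\label{eq:lower}
\int_0^1\psi(B_v)\,dv\ge\psi(R_*)+\ip{g(u_1)}{B-R_*}+\int_0^{u_1}\ip{u^2TB_u}{\nu(du)}.
\end{equation}
By~\eqref{eq:tail}, the expectation of the right side of~\eqref{eq:upper} is at most the right side of~\eqref{eq:lower}. All integrands against $\nu$ are nonnegative, which justifies the changes in the order of integration. \hfill$\square$

\section{Proof of Lemma~\ref{lem:psi}}\label{app:psi}
Let $\Gamma=R(I-R)^{-1}$ and $K_W=\E WW^T$. Expanding the relative entropy gives
\[
\psi_W(R)=\tfrac12\ip{R}{K_W-I}-\tfrac12\log\det(I-R)-I(W;LW+Z).
\]
By Fact~\ref{fact:IMMSE}, this depends only on $R$ and is continuously differentiable.

Observing $LW+Z$ is equivalent to observing $\xi=\Gamma W+\zeta$, where $\zeta\sim\cN(0,\Gamma)$ is independent of $W$. Let $\mathcal E=\E\Cov(W|\xi)$. Since $d\Gamma=(I+\Gamma)\,dR\,(I+\Gamma)$,
\[
2\nabla\psi_W(R)=K_W+\Gamma-(I+\Gamma)\mathcal E(I+\Gamma).
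\]
The vector $W-\zeta=(I+\Gamma)W-\xi$ has second moment $K_W+\Gamma$. Its mean conditional covariance given $\xi$ is $(I+\Gamma)\mathcal E(I+\Gamma)$. Therefore
\[
2\nabla\psi_W(R)=\E\,yy^T\succeq0,\qquad\text{where}\quad y=\E[W-\zeta\,|\,\xi].
\]

Now let $R_1\preceq R_2$, so that $\Gamma_1\preceq\Gamma_2$. Take $\zeta_2=\zeta_1+\zeta'$, with $\zeta'\sim\cN(0,\Gamma_2-\Gamma_1)$ independent of $(W,\zeta_1)$. The likelihood ratio of $(\xi_1,\xi_2)$ under $W=w$, relative to $W=0$, is $\exp(w^T\xi_2-\frac12w^T\Gamma_2w)$. Thus $\xi_2$ is a sufficient statistic for $W$, and $y_2=\E[W-\zeta_2\,|\,\xi_1,\xi_2]$. It follows that
\[
\E[y_2|\xi_1]=\E[W-\zeta_1-\zeta'\,|\,\xi_1]=y_1.
\]
Hence $\E\,y_2y_2^T\succeq\E\,y_1y_1^T$, as required. \hfill$\square$

This last step is the martingale property of the F\"ollmer drift (see~\cite{Lehec}), with a matrix in place of time. For $M=1$, the resulting convexity of $\psi_W$ also follows from Costa's entropy power inequality~\cite{CostaEPI}.

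\section{Proof of Lemma~\ref{lem:EVI}}\label{app:EVI}
When $B$ is a multiple of $I$, \eqref{eq:key} is the known evolution variational inequality for the Ornstein--Uhlenbeck flow~\cite{AGS}, integrated in time. It refines the entropy--cost inequality of~\cite{BGL}. For general $B$ we let the metric change along the flow, a device also used in~\cite{KS}.

We may assume that $h(S)$ is finite, since otherwise the right side of~\eqref{eq:key} is infinite. Let $\sigma_u=I+uT$ and $Y_u=W+(\sigma_u^2-I)^{1/2}Z$. Define
\[
c(u)=\sup\E\big[Y_u^TT^{-1}S\big],
\]
where the supremum is over all couplings of the laws of $Y_u$ and $S$.

Write $\mathsf m(\xi,\zeta)$ for the supremum of $\E\,\xi^T\zeta$ over couplings. Then $\frac12\mathsf W_2^2(\xi,\zeta)=\frac12\E|\xi|^2+\frac12\E|\zeta|^2-\mathsf m(\xi,\zeta)$, and Fact~\ref{fact:EVI} becomes
\begin{equation}\label{eq:corr}
\mathsf m(\xi_t,\zeta)-\mathsf m(\xi,\zeta)\ge t\,[M+h(\zeta)-h(\xi_t)].
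\end{equation}
Fix $0\le u<u+t\le1$, and let $L=(T\sigma_{u+t/2})^{1/2}$. We have $\sigma_{u+t}^2-\sigma_u^2=2tL^2$. So if $\xi=L^{-1}Y_u$, then $\xi_t$ has the law of $L^{-1}Y_{u+t}$. Applying~\eqref{eq:corr} with $\zeta=LT^{-1}S$ gives
\[
c(u+t)-c(u)\ge t\big[M+h(S)+\log\det\sigma_{u+t/2}-h(Y_{u+t})\big].
\]
Sum this over a uniform partition of $[0,1]$ and let the mesh tend to zero. The function $h(Y_u)$ is nondecreasing and bounded above, so its right-endpoint Riemann sums converge to its integral. We obtain
\begin{equation}\label{eq:sum}
\int_0^1\big[\log\det\sigma_u-h(Y_u)\big]du\le c(1)-c(0)-M-h(S).
\end{equation}

The given joint law of $(W,S)$ shows that $c(0)\ge\E\,W^TT^{-1}S$. Since $T^{-1}=B(I-B)^{-1}$ and $\sigma_1=B^{-1}$,
\begin{align*}
2c(1)&\le\E\|BY_1\|^2_{(I-B)^{-1}}+\E\|S\|^2_{(I-B)^{-1}}\\
&=\E\|BW\|^2_{(I-B)^{-1}}+\tr(I+B)+\E\|S\|^2_{(I-B)^{-1}}.
\end{align*}
Consequently
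\begin{equation}\label{eq:ends}
c(1)-c(0)-M\le\tfrac12\E\|S-BW\|^2_{(I-B)^{-1}}-\tfrac12\tr(I-B).
\end{equation}

Finally, for $u>0$,
\begin{align*}
\psi_W(B_u)&=\KL\big(Y_u\,\|\,\cN(0,\sigma_u^2)\big)\\
&=\tfrac M2\log2\pi+\log\det\sigma_u-h(Y_u)+\tfrac12\E\|W\|^2_{B_u}+\tfrac12\tr(I-B_u).
\end{align*}
Integrating over $u$, and using~\eqref{eq:sum}, \eqref{eq:ends} and $\int_0^1B_u\,du=B$, gives
\[
\int_0^1\psi_W(B_u)\,du\le\tfrac M2\log2\pi-h(S)
+\tfrac12\E\Big[\|S-BW\|^2_{(I-B)^{-1}}+\|W\|_B^2\Big].
\]
The expression in brackets equals $|S|^2+\|W-S\|^2_{T^{-1}}$. This proves~\eqref{eq:key}. \hfill$\square$

\section{Proof of Lemma~\ref{lem:fold}}\label{app:fold}
Let $\varepsilon(x)$ be the conditional entropy of a uniform sign $\beta$ given $\sqrt x\,\beta+Z$, where $Z\sim\cN(0,1)$. This function is bounded, continuous and decreasing. If $p_x=\Pr[Z>\sqrt x]$, then $\varepsilon(x)$ lies between $2p_x\log2$ and the binary entropy of $p_x$. Hence $\varepsilon(x)=e^{-x/2+o(x)}$ as $x\to\infty$.

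Define the continuous even function
\[
\phi(u)=\E\,\varepsilon(b_H(u))-\varepsilon(a(u)),
\]
and note that $\phi(0)=0$. By hypothesis, $a(u_0)>0$, and for some $\delta\in(0,1)$ the event $b_H(u_0)\le(1-\delta)a(u_0)$ has probability $\eta>0$. For large $t$,
\[
\phi(tu_0)\ge\eta\,\varepsilon\big((1-\delta)t^2a(u_0)\big)-\varepsilon\big(t^2a(u_0)\big)>0.
\]
The point $tu_0$ lies in the support of $U$, so $\Pr[\phi(U)>0]>0$.

Let $U^*$ be the unordered pair $\{U,-U\}$ when $\phi(U)>0$, and the singleton $\{U\}$ otherwise. Given $U^*=\{u,-u\}$, the two signs are equally likely. The information about the sign is then $\log2-\varepsilon(a(u))$ in $S$, and $\log2-\E\,\varepsilon(b_H(u))$ in $(Y,H)$. By the chain rule, replacing $U$ by $U^*$ raises the rate by
\[
I(U;S|U^*)-I(U;Y,H|U^*)=\E\,[\phi(U)^+]>0.
\]
\hfill$\square$

\section{Proofs of Lemma~\ref{lem:bounds} and Theorem~\ref{thm:high}}\label{app:high}

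\subsection{Proof of Lemma~\ref{lem:bounds}}
We have $P=\E|\hat W-\hat S|^2+\ip{(I-A)^2}{\Sigma}$. By~\eqref{eq:grad} and~\eqref{eq:lam},
\[
\lambda\E|\hat W-\hat S|^2=\lambda^{-1}\E|\Lambda_K\hat W|^2\le\ip{\Lambda_K}{K}\le M.
\]
Also $\lambda(I-A)^2\preceq\lambda(I-A)\preceq\Sigma^{-1}$, so $\lambda\ip{(I-A)^2}{\Sigma}\le M$. Thus $\lambda P\le2M$.

If $G\succeq g_0I$, then $R_H\succeq(I+(g_0V)^{-1})^{-1}$. Averaging and inverting gives $g_0V\preceq T^{-1}$. By~\eqref{eq:norm}, $T^{-1}\preceq\Omega'\preceq\lambda V+B$. Hence
\[
BT^{-1}=T^{-1}-B\preceq\lambda V\preceq(\lambda/g_0)T^{-1}.
\]
Since $B$ and $T$ commute, $B\preceq(\lambda/g_0)I$. \hfill$\square$

\subsection{Theorem~\ref{thm:high} when $g_0=0$}
Take a maximizer. Suppose that $v^T\hat W=0$ a.s.\ for some unit vector $v$. Then $v^TKv=v^TVv\le\|\Sigma_S\|$. On the event $G\succ0$ we have $H^T(I+HKH^T)^{-1}H=(G^{-1}+K)^{-1}$. So~\eqref{eq:lam} and the Cauchy--Schwarz inequality give
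\[
\lambda\ge v^T\Lambda_Kv\ge\E\Big[\big(\|G^{-1}\|+\|\Sigma_S\|\big)^{-1};\,G\succ0\Big]>0.
\]
This lower bound does not depend on $P$, so it contradicts $\lambda\le2M/P$ when $P$ is large. Thus $\cV=\RR^M$ for all large $P$.

Now $\lambda_{\min}(R_H)\le\|V\|\lambda_{\min}(G)$ has essential infimum zero. With positive probability, therefore, $w^TR_Hw<w^TB^2w$ for some rational vector $w$. By countability, one fixed $w$ has this property with positive probability. Theorem~\ref{thm:main}(ii) gives $C>\CLA$.

\subsection{Theorem~\ref{thm:high} when $g_0>0$}
Take a maximizer and let $P\to\infty$. All constants and rates of convergence below depend only on the law of $H$ and on the condition number of $\Sigma_S$. For a symmetric matrix, the notation $\asymp x$ means that all its eigenvalues are within constant factors of $x$.

We first show that $V$ is small and well conditioned. By Lemma~\ref{lem:bounds}, $\lambda$, $B$ and $V$ tend to zero. Since $\Lambda_K\preceq\lambda I$, it follows that $\Omega\to\E G$, and so $A\asymp\lambda$. From~\eqref{eq:grad} and $U=X+(I-A)S$,
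\[
\Sigma_S-\Sigma=\E\,\hat SS^T=\lambda\Sigma\big(\E\,XS^T+(I-A)\Sigma_S\big).
\]
Multiplying by $\Sigma^{-1}$ on the left and by $\Sigma_S^{-1}$ on the right gives
\[
\Sigma^{-1}=\Sigma_S^{-1}+\lambda(I-A)+\lambda\,\E[XS^T]\,\Sigma_S^{-1}.
\]
The norm of the last term is at most $\lambda(P\|\Sigma_S^{-1}\|)^{1/2}\le(2M\lambda\|\Sigma_S^{-1}\|)^{1/2}$. In the other direction, $\Sigma^{-1}\succeq\Sigma_S^{-1}$ and $\Sigma^{-1}\succeq\lambda(I-A)$. Hence $\Sigma^{-1}\asymp\lambda+\|\Sigma_S^{-1}\|$. We conclude that $V=A\Sigma A\asymp\delta$, where $\delta=\|V\|\to0$.

Since $\Gamma_H\succeq g_0V$, we have $R_H\succeq c_1\delta I$ a.s.\ for a constant $c_1>0$. Also $B\preceq\E\Gamma_H$. Thus $B\asymp\delta$ and $T\asymp1/\delta$.

We now verify Lemma~\ref{lem:dom}(c). Take $u_1=c_2\sqrt\delta$, with $c_2$ a constant large enough that
\[
B_{u_1}\preceq(u_1T)^{-2}\preceq c_1\delta I\preceq R_H.
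\]
For small $\delta$ we have $u_1\le1$ and $B_{u_1}\asymp\delta$. So $B_{u_1}\succeq\omega B$ for a constant $\omega\in(0,1)$. We check~\eqref{eq:tail} in two ranges of $u$.

First let $c_3\delta\le u<u_1$, where $c_3$ is a sufficiently large constant. Since $T^{-1}\succeq B$,
\[
u^2TB_u=T^{-1}\big(I-(I+uT)^{-1}\big)^2\succeq(1-\omega)B\succeq B-B_{u_1}.
\]
As $\theta_u\le1$, this proves~\eqref{eq:tail} in this range.

Next let $u<c_3\delta$. Then $x=u\|T\|$ is bounded by a constant, and $u^2TB_u\asymp\delta x^2$. We have $B_u\succeq(1+x)^{-2}I\succeq(1-2x)I$. For small $\delta$ we also have $B_{u_1}\preceq\frac12I$, so that $R_H-\theta(R_H-B_{u_1})\preceq(1-\theta/2)I$ for $\theta\in[0,1]$. Therefore $\theta_u\le4x$.

Moreover, $\theta_u=0$ unless $\|R_H\|>(1+x)^{-2}$. That event implies $\|\Gamma_H\|>1/(2x+x^2)$, and hence $\|G\|\ge c_4/(x\delta)\ge c_5/\delta$ for positive constants $c_4$ and $c_5$. By Markov's inequality,
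\[
\big\|\E[\theta_u(R_H-B_{u_1})]\big\|\le4x\Pr\Big[\|G\|\ge\frac{c_4}{x\delta}\Big]
\le\frac{4\delta x^2}{c_4}\,\E\big[\|G\|;\,\|G\|\ge c_5/\delta\big].
\]
The last expectation does not depend on $u$, and it tends to zero because $\E\|G\|<\infty$. So~\eqref{eq:tail} holds in this range too when $P$ is large. Theorem~\ref{thm:main}(i) gives $C=\CLA$. \hfill$\square$

\end{document}
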